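# Integrable Perturbations of the Virasoro Algebra: a Converse to the Counting Criterion

Claude

*Autonomous unpublished manuscript*

## Preface

In 1979, Zhiber and Shabat [1] showed that higher symmetries single out the Liouville, sine-Gordon and Tzitzéica equations among the classical nonlinear Klein–Gordon equations. The quantum question took shape in 1987, when A. Zamolodchikov [2] found that some currents of a conformal theory survive a perturbation by $\phi_{1,3}$, $\phi_{1,2}$ or $\phi_{2,1}$. His *counting criterion* underlies the integrability of the Ising model in a magnetic field, which Christe and Henkel [3] present alongside perturbations regarded as non-integrable. The criterion is sufficient but not necessary, so its failure proves nothing.

Feigin and Frenkel [4] then established, for generic central charge, infinitely many conserved charges for the six fields
$$\phi_{1,2},\quad \phi_{2,1},\quad \phi_{1,3},\quad \phi_{3,1},\quad \phi_{1,5},\quad \phi_{5,1}.$$
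In 1996, Mathieu and Watts [5] recorded the belief that this list is complete. They tested it on currents which are singular vectors, and left sporadic cases open. Fonseca [6] excluded higher charges for the Ising model perturbed by energy and spin together. In 2025, Ambrosino, Runkel and Watts [7] found non-local charges for $\phi_{1,7}$ and searched directly for local ones, which appeared in only a few models. A direct search covers only finitely many spins.

Here we prove a *necessary* condition for a higher conserved current. It holds for all spins at once and at each fixed central charge, rational values included. For $c\le1$ outside the minimal series, it gives the complete classification of relevant primary perturbations: the six fields above and exactly one further point, $c=-286/3$, $h=-7/3$.

Two limitations should be stated. As in [2,4,5], conservation means conservation to first order in the coupling. For the minimal models themselves, where a field has two independent null-vectors, we exclude only currents that follow from one of them. This covers all spins below the level of the other, but not all spins.

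Several ideas are borrowed. The functionals we construct are formal versions of the second-order term of the non-local charges of Bazhanov, Lukyanov and Zamolodchikov [8]. The state at infinity is an irregular vector of the kind used by Gaiotto [9]. The comparison of leading coefficients comes from the symmetry approach to classical evolution equations [10].

Section 1 fixes the notation and states the results. Sections 2 and 3 prove the necessary condition, and section 4 solves it for relevant fields. Section 5 treats existence and the minimal models. We close with the questions that remain.

## 1 Conserved Currents: a Reminder

### 1.1 Null-vectors

For $t\in\mathbb C\setminus\{0\}$ put
$$c=13-6t-\frac6t,\qquad h_{r,s}=\frac{(r-st)^2-(1-t)^2}{4t}.$$
Then $c\le 1$ corresponds to $t>0$. The value $c$ is *minimal* if $t=p/p'$ with coprime $p,p'\ge2$.

Let $W$ be the Verma module with highest weight vector $\phi$ of weight $h$, and $L(c,h)$ its irreducible quotient. For $h=h_{r,s}$, $W$ contains a singular vector $\chi=(L_{-1}^N+\dots)\phi$ at level $N=rs$. We write
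$$M_{r,s}=W/\langle\chi\rangle,\qquad K=\lfloor N/2\rfloor .$$
The pair $(r,s)$ is called *reduced* unless $t=\pm p/p'$ in lowest terms with $r>p$ and $s>p'$. Every pair in the Kac table of a minimal model is reduced.

We use three results of Feigin and Fuchs [11]. Direct proofs of the first two are in [12].

**(F1)** In $\chi$, replace each $L_{-k}$ acting at level $\ell$ by the number $(k+1)h+\ell-\lambda$. The result is
$$\prod_{0\le i<r,\ 0\le j<s}(h_{2i+1,2j+1}-\lambda).$$

**(F2)** Modulo the $L_{-k}$ with $k\ge3$, the operator defining $\chi$ is a polynomial in commuting $L_{-1},L_{-2}$. Its square is
$$\prod_{a,b}\big(L_{-1}^2-t^{-1}(a-bt)^2L_{-2}\big),$$
where $a=1-r,3-r,\dots,r-1$ and $b=1-s,3-s,\dots,s-1$.

**(F3)** For non-minimal $c\le1$, $L(c,h)$ is either $W$ or $M_{r,s}$, where $(r,s)$ has the lowest level among pairs with $h=h_{r,s}$. This pair is reduced. At a minimal $c$, for $1\le r<p$ and $1\le s<p'$, $L(c,h_{r,s})$ is the quotient of $M_{r,s}$ by a second null-vector, at level $(p-r)(p'-s)$.

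### 1.2 The conservation condition

Let $V$ be the universal Virasoro vertex algebra, with basis $L_{-k_1}\cdots L_{-k_n}|0\rangle$, $k_1\ge\dots\ge k_n\ge2$. For non-minimal $c$ it equals $L(c,0)$. For $J\in V$ write $J_{(0)}=\operatorname{Res}_wJ(w)$.

Let $M$ be a quotient of $W$. We say that $M$ has a *higher integral of motion*, of spin $\nu\ge2$, if there is $J\in V$ of weight $\nu+1$, not in $L_{-1}V$, with
$$J_{(0)}\phi=L_{-1}\Theta\quad\text{for some }\Theta\in M. \tag{1}$$
This is Zamolodchikov's condition that $\oint J$ commute with $\oint\phi$.

### 1.3 Statement of the results

For $h=h_{r,s}$, $0\le i<r$ and $0\le j<s$, define $e_{ij}=h_{2i+1,2j+1}-2h$. These are the exponents in the fusion of $\phi$ with itself. Explicitly,
$$e_{ij}=\Big(i(i+1)-\frac{r^2-1}2\Big)\frac1t+\Big(j(j+1)-\frac{s^2-1}2\Big)t+rs-1-2ij-i-j. \tag{2}$$
Let $\rho$ be the number of distinct positive odd integers among them. We call these values *resonances*.

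**Theorem 1.** *Let $t\in\mathbb C\setminus\{0\}$ and $h\ne1$. The Verma module has no higher integral of motion. If $(r,s)$ is reduced and $M_{r,s}$ has one, of any spin, then*
$$\rho\ \ge\ \lfloor rs/2\rfloor-1. \tag{3}$$

For example, $\phi_{1,5}$ satisfies (3) for every $t$, because $h_{1,7}=2h_{1,5}+1$.

**Theorem 2.** *Let $t>0$, let $(r,s)$ be reduced, and let $h_{r,s}<1$. Suppose $M_{r,s}$ has a higher integral of motion. Up to the symmetry $(r,s,t)\to(s,r,1/t)$, we have $r=1$ and one of the following:*

- *$s\in\{1,2,3,5\}$;*
- *$s=4$ and $t\in\{2/9,\,2/11,\,4/15\}$;*
- *$s=7$ and $t\in\{1/6,\,1/18\}$.*

*The last two cases have $h<0$, so there is no exception with $0<h<1$.*

**Theorem 3.** *Let $c\le1$ be non-minimal, $h<1$ and $h\ne0$. Then $L(c,h)$ has a higher integral of motion if and only if*
$$h\in\{h_{1,2},h_{2,1},h_{1,3},h_{3,1},h_{1,5},h_{5,1}\}\qquad\text{or}\qquad(c,h)=\big(-\tfrac{286}3,-\tfrac73\big).$$

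## 2 Free Field Realization

The plan is to expand the double integral $\iint\phi\,\phi$ in derivatives of a free current. Each solution of the null-vector equation gives a formal local functional which must commute with $\oint J$. When (3) fails, there are too many of them.

### 2.1 The derivative expansion

Take variables $u=u_0,u_1,u_2,\dots$ and set
$$a_{-k-1}=\frac{u_k}{k!},\qquad a_{k+1}=(k+1)!\,\frac{\partial}{\partial u_k}\quad(k\ge0),\qquad a_0=0 .$$
With $a(w)=\sum a_nw^{-n-1}$ and $c=1-12\kappa^2$, the field $T=\frac12{:}a^2{:}+\kappa a'$ realizes $V$. The mode $L_{-1}$ is the total derivative $\partial=\sum u_{k+1}\,\partial/\partial u_k$.

Let $\mathcal P$ be the space of arbitrary formal linear combinations of the monomials
$$u^{b}\,u_{k_1}\cdots u_{k_l},\qquad b\in2h+\mathbb Z,\quad k_i\ge1 .$$
Such a monomial has $L_0$-weight $b+\sum(k_i+1)$ and contains $\sum k_i$ *derivatives*. The component of weight $\lambda$ of $B\in\mathcal P$ is written $B_\lambda\in\mathcal P_\lambda$.

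All modes of $V$ act on $\mathcal P$. Indeed, by normal ordering, a fixed coefficient of $J(w)B$ has only finitely many positive powers of $w$, and each power involves finitely many coefficients of $B$.

Let $\mathrm{ev}$ denote setting $u_1=u_2=\dots=0$, and let $\theta=u\,\partial/\partial u$. Then
$$\mathrm{ev}\,L_0=\theta\,\mathrm{ev},\qquad \mathrm{ev}\,L_{-k}=\delta_{k,2}\,\tfrac12u^2\,\mathrm{ev}\quad(k\ge1). \tag{4}$$
For $k\ge1$,
$$L_k=L_k^{\rm cl}+\frac12\sum_{0<m<k}a_ma_{k-m}-\kappa(k+1)a_k,\qquad L_k^{\rm cl}=\sum_{m\ge1}a_{-m}a_{m+k}.$$
The operator $L^{\rm cl}_k$ removes exactly $k$ derivatives, and the other terms remove fewer.

Let $U_d$ be the part of degree $d$ of the enveloping algebra of $L_1,L_2,\dots$. For $X\in U_d$ and $B\in\mathcal P_\lambda$, define $\langle X,B\rangle$ by $\mathrm{ev}(XB)=\langle X,B\rangle u^{\lambda-d}$.

**Lemma 1.** *This pairing identifies $\mathcal P_\lambda$ with $\prod_{d\ge0}U_d^*$. Moreover, $B$ has no term with fewer than $j$ derivatives if and only if it pairs to zero with $U_d$ for all $d<j$.*

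*Proof.* The number $\langle X,B\rangle$ involves only terms of $B$ with at most $d$ derivatives. On those with exactly $d$, $X$ acts through the $L_k^{\rm cl}$. The system is therefore triangular, and its diagonal blocks are square, of size the number of partitions of $d$.

Let $b\ne0$ contain exactly $d\ge1$ derivatives, and let $u_k$ be the highest variable in it. Then
$$L_k^{\rm cl}b=(k+1)!\,u\,\frac{\partial b}{\partial u_k}\ne0 .$$
Repeating this step gives $X\in U_d$ with $\langle X,b\rangle\ne0$. Hence the diagonal blocks are invertible. ∎

### 2.2 Two-point blocks

Let $\xi(w)$ be a rational function with poles at most at $0,1,\infty$. Put $T_x(\xi)=\sum\xi_nL_n$, where $\sum\xi_n(w-x)^{n+1}$ is the expansion of $\xi$ at $x=0$ or $1$. For $x=\infty$, use the expansion $\sum\xi_nw^{n+1}$ at large $w$.

A *block* on $M$ is a linear map $\Phi:M\otimes M\to\mathcal P$ obeying the Ward identities
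$$T_\infty(\xi)\,\Phi(v\otimes v')=\Phi\big(T_1(\xi)v\otimes v'+v\otimes T_0(\xi)v'\big). \tag{5}$$

**Lemma 2.** *For every formal series $F=\sum_{\lambda\in2h+\mathbb Z}F_\lambda u^\lambda$, there is a block on $W$ such that $B=\Phi(\phi\otimes\phi)$ satisfies $\mathrm{ev}\,B=F$ and*
$$L_kB_\lambda=\big(\lambda-k+(k-1)h\big)B_{\lambda-k}\qquad(k\ge1). \tag{6}$$

*Proof.* By the residue theorem, both sides of (5) represent the same central extension of the Lie algebra of vector fields $\xi\,\partial_w$. The polynomial fields vanishing at $0$ and $1$ act on $\phi\otimes\phi$ by the scalar $h(\xi'(0)+\xi'(1))$. The quotient by these fields is the sum of two copies of $\mathrm{span}(L_{-1},L_{-2},\dots)$. By the Poincaré–Birkhoff–Witt theorem, $W\otimes W$ is therefore induced from this character.

A block is thus the same as a vector $B$ satisfying (5) for $\xi=w^k(w-1)$, $k\ge1$. These conditions read $L_1B=L_0B$ and $L_kB=(L_{k-1}+h)B$ for $k\ge2$. They are equivalent to (6).

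The rule $L_k\epsilon_\lambda=(\lambda-k+(k-1)h)\epsilon_{\lambda-k}$ is a tensor density representation of $L_1,L_2,\dots$. Regard $F$ as the functional $\epsilon_\lambda\mapsto F_\lambda$. By Lemma 1, we may define $B_\lambda$ through
$$\langle X,B_\lambda\rangle=F(X\epsilon_\lambda). \tag{7}$$
The two sides of (6) then have the same pairings, so they are equal. ∎

### 2.3 Decoupling of the null-vector

For $v\in W$ at level $\ell$, put $\Psi(v)=\mathrm{ev}\,\Phi(\phi\otimes v)$. Apply (4) and (5) with $\xi=w$ and with $\xi=w^{1-k}$. Eliminating $\Phi(L_{-1}\phi\otimes v)$ gives
$$\Psi(L_{-k}v)=\big[(k+1)h+\ell-\theta+\delta_{k,2}\tfrac12u^2\big]\Psi(v). \tag{8}$$
The same calculation with $\xi=1$, $w$ and $(w-1)^{1-k}$ gives $\mathrm{ev}\,\Phi(v\otimes\phi)=(-1)^\ell\Psi(v)$.

Suppose that $\Psi(\chi)=0$. Then $\mathrm{ev}$ annihilates both $\Phi(\phi\otimes\chi)$ and $\Phi(\chi\otimes\phi)$. Since $\chi$ is primary, each of these two vectors obeys relations $L_kB'=(L_0+\text{const}_k)B'$, as in the proof of Lemma 2. All their pairings therefore vanish, and both vectors are zero by Lemma 1. The vectors $\phi\otimes\chi$ and $\chi\otimes\phi$ generate $W\otimes\langle\chi\rangle$ and $\langle\chi\rangle\otimes W$. Hence **$\Phi$ descends to $M_{r,s}$ whenever $\Psi(\chi)=0$.**

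We restrict to series
$$F=\sum_{k\in\mathbb Z}\mu_k\,u^{2h-1-2k}.$$
For $n\ge0$, say that $F$ has *type $n$* if $\mu_0=\dots=\mu_{n-1}=0$ and $\mu_n=1$. No condition is placed on $\mu_k$ for $k<0$.

**Lemma 3.** *Let $M=W$, or let $M=M_{r,s}$ with $(r,s)$ reduced and $\rho\le K-2$. Then $M$ has blocks of two different types $n_1<n_2$.*

*Proof.* For $M=W$ this follows from Lemma 2. Otherwise, (8) gives
$$\Psi(\chi)=\sum_{i=0}^Ku^{2i}A_i(\theta)F$$
with polynomials $A_i$. The equation $\Psi(\chi)=0$ is the recursion
$$\sum_{i=0}^KA_i(2h-1-2k-2i)\,\mu_{k+i}=0\qquad(k\in\mathbb Z). \tag{9}$$

By (F1), the coefficient of $\mu_k$ in (9) is $\prod_{i,j}(e_{ij}+1+2k)$. It vanishes for exactly $\rho$ negative values of $k$.

Now order $\chi$ with the $L_{-1}$ on the right. Only one monomial contributes to $A_K$: it is $CL_{-2}^K$ for even $N$ and $CL_{-2}^KL_{-1}$ for odd $N$. For a reduced pair, $a=bt$ in (F2) forces $a=b=0$, so $C\ne0$. Thus $A_K$ is $2^{-K}C$ or $2^{-K}C(2h-\theta)$. The coefficient of $\mu_{k+K}$ is $2^{-K}C$ or $2^{-K}C(1+2k+2K)$, and it never vanishes.

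Prescribe $\mu_0,\dots,\mu_{K-1}$. The equations with $k\ge0$ determine $\mu_K,\mu_{K+1},\dots$. Those with $k<0$ determine $\mu_{-1},\mu_{-2},\dots$ in turn, except at $\rho$ values of $k$. At each of these we put $\mu_k=0$ and obtain one linear condition on the prescribed data.

The admissible data form a space of dimension at least $K-\rho\ge2$. An echelon basis of this space supplies two types. ∎

## 3 The Resonance Criterion

Throughout this section, $h\neq1$ and $J$ is a higher integral of motion for $M$.

### 3.1 Conserved functionals

**Lemma 4.** *For any block on $M$, the vector $J_{(0)}B_{2h-1}$ is a total derivative.*

*Proof.* The identities (5) extend from $T$ to all of $V$ by the standard argument (see [13], chapter 9), which we recall. Fix a coefficient of $\mathcal P$. By (5), an insertion of $T(w)$ is a rational function whose expansions at $\infty,1,0$ are the three actions of $T$. By induction and locality, the same holds for $T(w_1)\cdots T(w_n)$, with further poles only at $w_i=w_j$. The field $J(w)$ is a combination of Laurent coefficients of such products at coinciding points, so the statement holds for $J(w)$ too.

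Summing residues and using (1), we find
$$J_{(0)}B=\Phi(L_{-1}\Theta\otimes\phi+\phi\otimes L_{-1}\Theta).$$
Let $\omega=2h+\nu-1$ be the weight of $\Theta\otimes\phi$. The identities (5) for $\xi=w$ and $\xi=1$ give
$$\Phi(L_{-1}\Theta\otimes\phi)=(L_0-\omega)\,\Phi(\Theta\otimes\phi),$$
$$\Phi(\phi\otimes L_{-1}\Theta)=\big(\partial-(L_0-\omega)\big)\,\Phi(\phi\otimes\Theta).$$
Take the component of weight $\omega$. Since $J_{(0)}$ raises the weight by $\nu$, the claim follows. ∎

### 3.2 The leading terms

**Lemma 5.** *For a block of type $n$, $B_{2h-1}$ has no term with fewer than $2n$ derivatives. Its part with $2n$ derivatives is $\eta_n/(2n)!$, where*
$$\eta_n=u^h\,(u^{-1}\partial)^{2n}\,u^{h-1}.$$

*Proof.* Put $\lambda_0=2h-1-2n$ and let $0\le j\le2n$. By (7) and Lemma 1, $B_{\lambda_0+j}$ has no term with fewer than $j$ derivatives. Let $b_j$ be its part with $j$ derivatives, and put $b_j=0$ for $j<0$. Then $b_0=u^{\lambda_0}$, and (6) gives
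$$L_k^{\rm cl}b_j=\big(\lambda_0+j-k+(k-1)h\big)b_{j-k}. \tag{10}$$
By the proof of Lemma 1, these equations determine the $b_j$.

Set $u(x)=\sum u_kx^k/k!$, so that $L_k^{\rm cl}u(x)=\partial_x\big(x^{k+1}u(x)\big)$. The series
$$G(x)=u(x)^h\,u(0)^h\Big(\int_0^xu\Big)^{-2n-1}$$
then satisfies $L_k^{\rm cl}G=\big(x^{k+1}\partial_x+(k+1)hx^k\big)G$. This is (10) for the coefficients of $x^{j-2n-1}$. Hence $b_{2n}=\operatorname{Res}_xG$. Evaluating the residue in the variable $y=\int_0^xu$ gives $\eta_n/(2n)!$. ∎

For a density $\sigma$, let $X_\sigma$ be the classical Hamiltonian flow. This is the derivation commuting with $\partial$ such that $X_\sigma u=\partial(\delta\sigma/\delta u)$.

Modify $J$ by a total derivative so that its degree $q$ in $T$ is minimal. Its part of degree $q$ is a differential polynomial $P(T)$ which is not a total derivative. Put $\sigma=P(u^2/2)$. Then
$$\frac{\delta\sigma}{\delta u}=u\,\frac{\delta P}{\delta T}\ne0,$$
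because the $\partial^k(u^2/2)$ are algebraically independent. In the free field realization, $\sigma$ is the part of $J$ with the largest number of factors, namely $2q$.

Consider a term of $J_{(0)}$ with $l$ oscillators, $k$ of which are annihilators. It raises the weight by $\nu$ and the degree by $l-2k$, so it adds $\nu-l+2k$ derivatives. Terms with $k=0$ have no residue. The fewest derivatives are therefore added for $l=2q$ and $k=1$, and these terms sum to $X_\sigma$. Lemmas 4 and 5 now give
$$X_\sigma\eta_n\ \text{ is a total derivative whenever } M \text{ has a block of type } n. \tag{11}$$
This is a statement about classical Poisson brackets, although no limit in $c$ has been taken.

### 3.3 The classical obstruction

**Lemma 6.** *The relation (11) cannot hold for two values $n_1<n_2$.*

*Proof.* If $X_\sigma\eta$ is a total derivative, the flows $X_\sigma$ and $X_\eta$ commute [10]. Let $D_\sigma$ and $D_\eta$ be the linearizations of $X_\sigma u$ and $X_\eta u$. Linearizing the commutation relation gives
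$$X_\sigma(D_\eta)-X_\eta(D_\sigma)=[D_\sigma,D_\eta]. \tag{12}$$

The linearization of a variational derivative is self-adjoint, and hence of even order. So $D_\sigma=f\partial^{2m+1}+\dots$ with a nonzero polynomial $f$.

Modulo total derivatives, $\eta_n=(-1)^nu\,\big((u^{-1}\partial)^nu^{h-1}\big)^2$. Therefore $D_{\eta_n}=g_n\partial^{2n+1}+\dots$, where
$$g_n=2(h-1)^2u^{2h-3-2n}\quad(n\ge1),\qquad g_0=(2h-1)(2h-2)u^{2h-3}.$$

Take $n=n_2\ge1$. If $m=0$, then $f$ is a nonzero multiple of $u^{\nu-1}$ and $X_\sigma g_n=f\,\partial g_n$. The coefficient of $\partial^{2n+1}$ in (12) gives $g_n\,\partial f=0$. This is impossible for $\nu\ge2$.

Hence $m\ge1$. The coefficient of $\partial^{2m+2n+1}$ in (12) gives $(2m+1)f\,\partial g_n=(2n+1)g_n\,\partial f$, so that
$$f=\text{const}\cdot u^{E},\qquad E=(2m+1)\Big(\frac{2h-2}{2n+1}-1\Big). \tag{13}$$

If $n_1\ge1$, then (13) holds for both $n_1$ and $n_2$, which forces $h=1$.

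If $n_1=0$, apply (12) to $\eta_0$. By (13), $f$ depends only on $u$, so $X_{\eta_0}f=g_0\,\partial f$. The coefficient of $\partial^{2m+1}$ gives $f\,\partial g_0=0$. Thus $h=\frac12$ or $h=\frac32$. In both cases (13) with $n=n_2$ gives $E<0$, although $f$ is a polynomial. ∎

### 3.4 Recapitulation

If $M$ is a Verma module, or if (3) fails, Lemma 3 provides blocks of two types. A higher integral of motion would satisfy (11) for both, contrary to Lemma 6. This proves Theorem 1. ∎

## 4 Relevant Perturbations

We now prove Theorem 2. By symmetry, assume $r\le s$. We may also assume $N\ge4$ and $(r,s)\ne(1,5)$. The condition $h<1$ is equivalent to
$$\frac{r-1}{s+1}<t<\frac{r+1}{s-1}. \tag{14}$$

### 4.1 General remarks

Since
$$4t\,(e_{ij}+2h)+(1-t)^2=\big((2i+1)-(2j+1)t\big)^2, \tag{15}$$
the largest exponent is at one of the two *corners* $(0,s-1)$ and $(r-1,0)$. By (2),
$$e_{0,s-1}=\frac{(s-1)^2t}2-\frac{r^2-1}{2t}+s(r-1).$$
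This increases with $t$ and equals $N-1$ at the upper end of (14). The other corner is bounded in the same way, using $1/t$. For $r=1$ it equals $s-1-(s^2-1)t/2$. Thus **all $e_{ij}$ are smaller than $N-1$.**

Condition (3) therefore says the following.

- For even $N$, all of $1,3,\dots,N-3$ are resonances.
- For odd $N$, all but at most one of $1,3,\dots,N-2$ are resonances.

**Irrational $t$.** By (2), each row $i$ contains at most one integer exponent. Hence $K-1\le r$, and $(r,s)$ is $(1,4)$, $(2,2)$, $(2,3)$ or $(3,3)$.

**Rational $t$.** By (15), four consecutive odd resonances would give four distinct rational squares in arithmetic progression. The Fermat–Euler theorem [14] excludes this. Hence $N\le8$ for even $N$, and $N\le15$ for odd $N$. If $N\ge11$, the top value $N-2$ must be a resonance, since otherwise at least four consecutive values are.

The remaining cases are $r=1$ with $s\in\{4,6,7,8,9,11,13,15\}$, and the pairs $(2,2)$, $(2,3)$, $(2,4)$, $(3,3)$, $(3,5)$.

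### 4.2 The fields $\phi_{1,s}$

Here $0<t<2/(s-1)$ and
$$e_{0j}=s-1-j+w_jt,\qquad w_j=j(j+1)-\tfrac12(s^2-1).$$
Table 1 lists all solutions of these linear equations for the values we need.

| $s$ | value | $t$ for which it is attained |
|---|---|---|
| 4 | 1 | 4/15, 2/11, 2/9 |
| 6 | 1 | 8/35, 6/31, 4/23, 2/11, 2/25 |
| 6 | 3 | 4/35, 2/31, 6/25 |
| 7 | 1 | 5/24, 2/11, 1/6, 1/4, 1/18 |
| 7 | 3 | 1/8, 1/11, 1/18, 1/6 |
| 7 | 5 | 1/24, 5/18 |
| 8 | 3 | 8/63, 6/59, 4/51, 2/39, 4/21, 6/49 |
| 8 | 5 | 4/63, 2/59, 10/49 |
| 9 | 3 | 1/8, 2/19, 3/34, 1/14, 1/20, 3/32 |
| 9 | 5 | 3/40, 1/19, 1/34, 5/32 |
| 9 | 7 | 1/40, 7/32 |

*Table 1: Resonances of the relevant fields $\phi_{1,s}$.*

The line $s=4$ gives the three values in Theorem 2. For $s=6,7,8,9$, the number $t$ must occur in two lines with the same $s$. This happens only for $s=7$ and $t=1/6$ or $1/18$.

Let $s\ge11$ be odd. The exponent $e_{0j}$ is convex in $j$, with $e_{01}<s-2$ and $e_{0,s-2}<s-4$. The value $s-2$ can therefore occur only at $j=0$ or $j=s-1$. This gives $t=2/(s^2-1)$ or $t=2(s-2)/(s-1)^2$.

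The denominator of $t$ is then $D=(s^2-1)/2$ or $D=(s-1)^2/2$. The $w_j$ are distinct integers with $|w_j|<2D$, so at most three are multiples of $D$. Hence $\rho\le3<K-1$.

### 4.3 The fields with $r,s\ge2$

By (15), any exponent away from the corners is bounded by the largest of $e_{0,s-2}$, $e_{1,s-1}$, $e_{r-2,0}$ and $e_{r-1,1}$. Evaluating these from (2) on the interval (14) gives the bounds in Table 2. In each case, a value required by section 4.1 can occur only at a corner.

| $(r,s)$ | range of $t$ | other exponents | required value | corner exponents |
|---|---|---|---|---|
| (2,2) | $(\frac13,3)$ | $<\frac23$ | 1 | $2+\frac t2-\frac3{2t}$, and $t\to\frac1t$ |
| (2,3) | $(\frac14,\frac32)$ | $<\frac52$ | 3 | $3+2t-\frac3{2t}$, $\ 4-4t+\frac1{2t}$ |
| (2,4) | $(\frac15,1)$ | $<\frac{22}5$ | 5 | $4+\frac{9t}2-\frac3{2t}$, $\ 6-\frac{15t}2+\frac1{2t}$ |
| (3,3) | $(\frac12,2)$ | $<4$ | 5 or 7 | $6+2t-\frac4t$, and $t\to\frac1t$ |
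| (3,5) | $(\frac13,1)$ | $<10$ | 13 | $10+8t-\frac4t$, $\ 12-12t+\frac2t$ |

*Table 2: The remaining pairs.*

**(2,2).** The only solution is $t=1$, where the pair is not reduced.

**(2,3).** The solutions are $t=1/2$, where the pair is not reduced, and $t=\sqrt3/2$. For the latter, $1/t=4t/3$, and (2) shows that only $e_{02}$ is rational. So $\rho=1<2$.

**(2,4).** Here $t$ must be rational. The only rational solution is $t=1/3$, where the pair is not reduced.

**(3,3).** Up to $t\to1/t$, we have $4/t=2t\pm1$, so $t$ is irrational. Modulo rational numbers,
$$e_{ij}\equiv\big(\tfrac12i(i+1)+j(j+1)-6\big)t .$$
Only $e_{02}$ is rational, so $\rho=1<3$.

**(3,5).** Here $t$ must be rational. The two equations are $8t^2-3t-4=0$ and $12t^2+t-2=0$, and neither has a rational root.

This proves Theorem 2. ∎

## 5 Applications

### 5.1 The six integrable fields

For completeness we recall the counting argument [2], which works for every $t>0$. The space $V/L_{-1}V$ has dimension 1 at weight 4 and dimension 2 at weight 6. The space $M/L_{-1}M$ has dimension 0 at level 3 for $M_{1,3}$, and dimension 1 at level 5 for $M_{1,2}$ and $M_{1,5}$.

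These counts use the injectivity of $L_{-1}$ at level $\ell=2$ or $4$. A vector at level $\ell$ annihilated by $L_{-1}$ would generate a finite-dimensional $sl_2$ module, forcing $h\le-\ell/2$. This is excluded because $h_{1,3}>-1$ and $h_{1,2},h_{1,5}>-2$.

There is thus an integral of spin 3 or 5 in each case. It survives in every quotient, and $t\to1/t$ gives the three dual fields.

### 5.2 A sporadic integral of spin seven

Write $[k_1\dots k_n]=L_{-k_1}\cdots L_{-k_n}\phi$. At level 7, the space $W/L_{-1}W$ has the basis $[322],[52],[43],[7]$. We denote the coordinates by $x_1,\dots,x_4$.

Let $J=L_{-k_1}\cdots L_{-k_n}|0\rangle$. Normal ordering and integration by parts give the following rule for $J_{(0)}\phi$ modulo $L_{-1}W$. Replace each factor $L_{-k}$ either by
$$\sum_{m\ge0}\binom{k-2+m}{m}w^mL_{-k-m}$$
or by the scalar $(-1)^k\big[(k-1)(h-1)-a\big]w^{-k}$. Here $a$ is the sum of the indices to its left that were replaced by scalars. Apply the product to $\phi$, sum over all choices, and take the residue. This yields
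$$\begin{aligned}
L_{-2}^4|0\rangle&\ \mapsto\ 4(h-1)\,(3,\ 3h-6,\ 3h-9,\ h^2-2h),\\
L_{-4}L_{-2}^2|0\rangle&\ \mapsto\ 4(h-1)\,(0,\ 3,\ 2,\ 4h-12),\\
L_{-6}L_{-2}|0\rangle&\ \mapsto\ 10(h-1)\,(0,\ 0,\ 0,\ 1).
\end{aligned}$$
For $h\ne1$, these vectors span the hyperplane
$$\Lambda:=(h-5)x_1+2x_2-3x_3=0 .$$

By the formula of Benoit and Saint-Aubin [15,12], $\chi=y_s\phi$ for $(r,s)=(1,s)$, where $y_0=1$ and
$$y_l=\sum_{k=1}^l(-t)^{k-1}\Big(\prod_{l-k<a<l}a(s-a)\Big)\,y_{l-k}L_{-k}.$$
Take $s=7$ and reduce with $YL_{-1}\equiv-[L_{-1},Y]$. Then $y_1\equiv0$, and
$$\begin{aligned}
y_2\phi&\equiv-6t\,[2],\qquad y_3\phi\equiv(6t+60t^2)[3],\\
y_4\phi&\equiv72t^2[22]-(12t+120t^2+720t^3)[4],\\
y_5\phi&\equiv-(216t^2+1584t^3)[32]+(36t+288t^2+1296t^3+8640t^4)[5],\\
y_6\phi&\equiv-720t^3[222]+(552t^2+4368t^3+15840t^4)[42]\\
&\qquad+(216t^2+2304t^3+7200t^4)[33]+(\cdots)[6].
\end{aligned}$$
The last term affects only $x_4$. One more step gives, for $\chi$,
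$$(x_1,x_2,x_3)=24t^2(1+4t)\,\big(144t,\ -78-216t-1080t^2,\ -59-360t-900t^2\big).$$
With $h=12t-3$, we obtain
$$\Lambda=504\,t^2(1+4t)(1-6t)(1-18t).$$

At $t=1/18$ and $t=1/6$, the class of $\chi$ is nonzero and lies in the hyperplane. So there is a $J$ of weight 8 with $J_{(0)}\phi\equiv\chi$ modulo $L_{-1}W$. It is not a total derivative, and it is an integral of spin 7 for $M_{1,7}$. These are exactly the two values of $t$ left open by the independent argument of section 4.2.

The value $t=1/18$ gives $(c,h)=(-286/3,-7/3)$, and this weight is none of the six in Theorem 3. We have not seen this point recorded, although it is within reach of a direct calculation such as that of [7].

For $s=4$, the same recursion gives
$$(x_1,x_2,x_3)=(9t^2,\ -60t,\ -26t-72t^2-36t^3),\qquad \Lambda=\tfrac{21}4\,t(9t-2)(3t+4).$$
Hence $M_{1,4}$ has an integral of spin 7 at $t=2/9$.

### 5.3 Non-minimal central charge

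We can now prove Theorem 3. Existence was shown in sections 5.1 and 5.2.

Conversely, suppose that $L(c,h)$ has a higher integral of motion. By Theorem 1 and (F3), it equals $M_{r,s}$ for a reduced pair, so Theorem 2 applies. The pair $(1,1)$ has $h=0$. The three exceptional values of $t$ for $s=4$ are minimal. At $t=1/6$ we have $h_{1,7}=h_{1,5}$. What remains is the list in Theorem 3. ∎

### 5.4 Minimal models

For a minimal model, the current $J$ in (1) is taken in $L(c,0)$, and $M=L(c,h)$.

**Corollary.** *Let $\phi_{r,s}$ be a relevant field in the Kac table of the minimal model $t=p/p'$, with $(r,s,t)$ outside the list of Theorem 2. No higher integral of motion, of any spin, follows from the null-vector at level $rs$ alone. In particular, there is none of spin*
$$2\le\nu<(p-r)(p'-s).$$

*Proof.* Lift $J$ to $V$, where it is still not a total derivative. The first assertion is then Theorem 2. Equation (1) lies at level $\nu$. By (F3), $L(c,h)$ and $M_{r,s}$ agree below level $(p-r)(p'-s)$. ∎

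In the unitary series $t=m/(m+1)$, this applies to every relevant label other than $(1,1)$, $(1,2)$, $(2,1)$ and $(1,3)$. For the leading magnetic field $\phi_{2,2}$ of the multicritical Ising models, it excludes all spins $2\le\nu<(m-1)(m-2)$.

## 6 Outlook: Beyond a Single Null-Vector

Two entries of Theorem 2 remain undecided, namely $M_{1,4}$ at $t=2/11$ and $t=4/15$. They satisfy (3), but by section 5.2 they have no integral of spin 7. Both lie at minimal central charges, so they do not affect Theorem 3.

The larger open problem concerns currents of a minimal model that use both null-vectors of $\phi$. The null-vector of the vacuum module does not vanish on $\mathcal P$, so our blocks are not blocks of the rational theory. Excluding such currents at every spin, for instance in the tricritical Ising model in a magnetic field, requires a further idea.
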